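\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\ps}[1]{\langle #1\rangle}
\newcommand{\wn}[1]{[\![#1]\!]}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\X}{\mathfrak X}

\begin{document}

\title[Convergent normal forms with several resonances]{Doubly-resonant saddle-nodes, multiple Hopf points and other singularities with several resonances: convergent normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

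\begin{abstract}
We study germs of holomorphic vector fields in $(\C^n,0)$ whose eigenvalues may satisfy any number of resonance relations. Under a condition on a finite jet, we construct an explicit family of convergent normal forms. Every germ is analytically conjugate to a member of the family, and this member is unique once a scale and a finite jet of the conjugacy are fixed. No arithmetic condition is imposed on the eigenvalues, and no single resonant term is required to control all the resonances. The result covers all doubly-resonant saddle-nodes in $(\C^3,0)$ outside a set of real codimension three, including those of the Painlev\'e equations and generic ones with negative residue. It also covers double Hopf singularities, with any irrational frequency ratio, in the largest open range of cubic coefficients for which such a statement can hold. Analytic versal deformations are obtained at the same time.
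\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a germ of holomorphic vector field at the origin of $\C^n$, $n\ge2$, of the form
\[
X=\sum_{i=1}^n\big(\lambda_iz_i+O(\|z\|^2)\big)\frac{\partial}{\partial z_i}.
\]
We are interested in the case where the $\lambda_i$ satisfy several independent resonance relations. Two families serve as our main examples.
\begin{enumerate}
\item The \textbf{doubly-resonant saddle-nodes} are the vector fields
\begin{equation}\label{eq:drsn}
Y=x^2\frac{\partial}{\partial x}+(-\lambda y_1+F_1)\frac{\partial}{\partial y_1}+(\lambda y_2+F_2)\frac{\partial}{\partial y_2},
\end{equation}
with $\lambda\ne0$ and $F_1,F_2\in\C\{x,y_1,y_2\}$ of order at least two. For generic parameters, the first five Painlev\'e equations take this form at infinity \cite{Y}.
\item The \textbf{multiple Hopf singularities} are the real analytic germs in $\R^{2h}$ with eigenvalues $\pm i\varpi_1,\dots,\pm i\varpi_h$, where the $\varpi_l$ are real and rationally independent. For $h\ge2$ they have small divisors as well as resonances.
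\end{enumerate}
In such situations the Poincar\'e--Dulac normalization need not converge \cite{Br}. The \emph{analytic normal form problem} asks for an explicit family of convergent vector fields which meets every analytic conjugacy class, essentially once.

\bigskip

Functional invariants are known in several cases. Martinet and Ramis found them for saddle-nodes and resonant saddles in the plane \cite{MR1,MR2}, and Stolovitch for $1$-resonant fields in any dimension \cite{S1} (see also \cite{BS}). Bittmann \cite{B} classified by Stokes diffeomorphisms the fields \eqref{eq:drsn} whose residue has positive real part and whose restriction to $\{x=0\}$ is orbitally linearizable. These classifications do not provide representatives that can be written down.

Representatives were obtained in the plane by \'Ecalle \cite{E} and Loray \cite{L}. Sch\"afke and Teyssier \cite{ST} treated all saddle-nodes with a convergent center manifold, Rousseau and Teyssier \cite{RT} their unfoldings, and Teyssier \cite{T} the resonant saddles. In all these works there is a single resonance. Apart from situations where the Poincar\'e--Dulac normalization itself converges, we know of no such result with two independent resonances. For the fields \eqref{eq:drsn}, an explicit universal family is described as out of reach in \cite[\S1.1]{B}.

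\subsection{Scope of the paper}

We solve the analytic normal form problem for a class of singularities with arbitrarily many resonances. On a monomial $z^k$ of high degree, the homological operator acts roughly as multiplication by
\begin{equation}\label{eq:symbol}
\ps{\lambda,k}+\sum_m\ps{A_m,k}\,z^m,
\end{equation}
where the $z^m$ are resonant monomials. The Poincar\'e--Dulac procedure always divides by the first term. We divide by the largest term, which depends on $k$, and we construct a Banach algebra in which one term is the largest by a sufficient margin. With several resonances each of the linear forms $\ps{A_m,\cdot}$ may vanish somewhere on the resonant cone, so that different monomials $z^m$ have to take over in different regions.

Division in weighted algebras of power series goes back to Grauert \cite{G}. That a gain of one derivative in the homological equation leads to convergence is the principle of ``big denominators'' of \cite{S2}. Our normal forms depend on an auxiliary scale $\eps$, whose role is comparable to that of \'Ecalle's twist parameter \cite{E} and of the exponent $\sigma$ in the monomial $x^\sigma y$ of \cite{ST}.

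\subsection{Definitions and main results}

We use the following notations, with $0\in\N$.
\begin{itemize}
\item $\ps{a,k}=\sum a_ik_i$, $|k|=\sum k_i$ (without absolute values), and $\|k\|$ is the Euclidean norm. The canonical basis is $e_1,\dots,e_n$.
\item $D_i=z_i\,\partial/\partial z_i$, and $D_a=\sum a_iD_i$ for $a\in\C^n$.
\item $\mathcal I$ is the set of pairs $(k,i)$ with $k+e_i\in\N^n$. A formal vector field is a series in the $z^kD_i$, $(k,i)\in\mathcal I$. The subset defined by $|k|\ge N$ is $\mathcal I_N$.
\item $\X_N$ is the space of analytic germs supported in $\mathcal I_N$, that is, of order at least $N+1$. We put $\Diff_N=\{\Id+\xi:\xi\in\X_N\}$ and $\Phi^*X=(\mathrm D\Phi)^{-1}(X\circ\Phi)$.
\end{itemize}
A Poincar\'e--Dulac normal form is a formal vector field
\[
\hat P=D_\lambda+\sum_{m\in M}z^mD_{A_m},\qquad \ps{\lambda,m}=0,\quad |m|\ge1,\quad A_m\neq0 .
\]
An exponent $m\in M$ may have one entry equal to $-1$.

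\begin{defn}\label{def:adm}
We call $\hat P$ \textbf{admissible} if there are $m_1,\dots,m_p\in M\cap\N^n$, not necessarily distinct, and $\omega_1,\dots,\omega_p\in\N^n$ such that, for each $j$:
\begin{itemize}
\item[(A1)] $\ps{\omega_j,m_j}=0$, and every $m\in M\setminus\{m_j\}$ either satisfies $\ps{\omega_j,m}>0$ or equals $\nu m_j$ with $\nu\ge2$;
\item[(A2)] $\ps{A_{m_j},k}\ne0$ for every non-zero $k\in\R_{\ge0}^n$ such that $\ps{\lambda,k}=0$ and $\ps{\omega_j,k}=\min_l\ps{\omega_l,k}$.
\end{itemize}
The \textbf{leading data} are $\lambda$ and the triples $(m_j,A_{m_j},\omega_j)$.
\end{defn}

Thus each term $z^{m_j}D_{A_{m_j}}$ is responsible for only one piece of the resonant cone. For $k\in\Z^n$, let $J(k)$ be the least index $j$ minimizing $\ps{\omega_j,k}$. By Lemma \ref{lem:rays} below, $\mathcal I_N$ is partitioned into maximal half-lines
\[
\{(k+sm_{J(k)},i):s\in\N\},
\]
which we call \textbf{rays}. A normal form has one monomial on each ray.

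\begin{thm}\label{thm:main}
Let $\hat P$ be admissible. There is an integer $N$, depending only on the leading data, with the following property. Let $P$ be the $N$-jet of $\hat P$. For $\eps>0$ small, let $\mathcal S_\eps\subset\mathcal I_N$ be the set of Definition \ref{def:S}, which has exactly one point on each ray. Let $\mathcal N_\eps$ be the ball \eqref{eq:ball}, which consists of convergent vector fields
\[
R=\sum_{(k,i)\in\mathcal S_\eps}R_{k,i}\,z^kD_i .
\]
\begin{enumerate}
\item \emph{Existence.} For every $X\in P+\X_N$ there is $\eps_X>0$ such that, for each $\eps<\eps_X$, we have $\Phi^*X=P+R$ for some $\Phi\in\Diff_N$ and $R\in\mathcal N_\eps$.
\item \emph{Uniqueness.} If $R,R'\in\mathcal N_\eps$ and $\Phi\in\Diff_N$ satisfy $\Phi^*(P+R)=P+R'$, then $R=R'$ and $\Phi=\Id$.
\item \emph{Versality.} Let $(X_\tau)$ be a germ of holomorphic family of vector fields with $X_0\in P+\X_N$. For each small $\eps$ and for $\tau$ near $0$, we have $\Phi_\tau^*X_\tau=P+B_\tau+R_\tau$. Here $\Phi_\tau\in\Diff_N$, the field $B_\tau$ is polynomial of degree at most $N$, the field $R_\tau$ is convergent and supported in $\mathcal S_\eps$, and all three are holomorphic in $\tau$.
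\end{enumerate}
\end{thm}

\begin{rem}
A germ with formal normal form $\hat P$ is brought into $P+\X_N$ by a polynomial change of coordinates. Two elements of $P+\X_N$ are conjugate under $\Diff_N$ if and only if their normal forms agree, for any one value of $\eps$ at which both are defined. Item (2) assumes nothing on the size or the radius of convergence of $\Phi$. Passing from $\Diff_N$ to all diffeomorphisms only adds the action of a finite-dimensional group of jets.
\end{rem}

\subsection{Doubly-resonant saddle-nodes and multiple Hopf singularities}

A formal change of coordinates preserving $x$ brings \eqref{eq:drsn} to
\[
x^2\frac{\partial}{\partial x}+(-\lambda+a_1x+c_1v+\cdots)\,y_1\frac{\partial}{\partial y_1}+(\lambda+a_2x+c_2v+\cdots)\,y_2\frac{\partial}{\partial y_2},
\]
where $v=y_1y_2$ and the dots are series of order at least two in $(x,v)$. The number $a=a_1+a_2$ is the \textbf{residue}.

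\begin{thm}\label{thm:drsn}
Theorem \ref{thm:main} applies to \eqref{eq:drsn} whenever $a\notin\R_{\le0}$ or $c_1+c_2\ne0$. In item (1), $\Phi$ preserves $x$ and $R$ has no component along $\partial/\partial x$. If $a\notin\R_{\le0}$, the normal form reads
\[
P+\sum_{i=1,2}\ \sum_{\alpha\in\N^2}R_{i,\alpha}\,x^{\nu(i,\alpha)}y^\alpha\frac{\partial}{\partial y_i},
\]
with exponents $\nu(i,\alpha)$ depending only on $\lambda,a_1,a_2$ and $\eps$.
\end{thm}

The Painlev\'e equations have $a=1$ \cite{Y,B}. The center manifold is allowed to diverge.

A multiple Hopf singularity has a formal normal form
\[
\dot z_l=z_l\Big(i\varpi_l+\sum_jG_{lj}\,z_j\bar z_j+\cdots\Big),\qquad l=1,\dots,h.
\]
We put $p_{lj}=\Re G_{lj}$.

\begin{thm}\label{thm:hopf}
Assume that all $p_{jj}$ are non-zero and that the matrix
\[
B=\big(\max(0,-p_{lj}/p_{jj})\big)_{j,l}
\]
has spectral radius less than $1$. Then Theorem \ref{thm:main} applies, and in item (1) both $\Phi$ and $R$ are real. For $h=2$ and $p_{11}p_{22}\neq0$, the only excluded case is
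\begin{equation}\label{eq:excl}
\vartheta_1:=p_{21}/p_{11}<0,\qquad\vartheta_2:=p_{12}/p_{22}<0,\qquad\vartheta_1\vartheta_2\ge1 .
\end{equation}
\end{thm}

\begin{rem}
The choice $p=1$ in Definition \ref{def:adm} is impossible for a saddle-node with $a\le0$, and for a multiple Hopf point with $h\ge 2$ at which all $p_{lj}/p_{jj}$, $l\ne j$, are negative. In these cases several resonant terms must be used together. We do not classify the singularities excluded from Theorems \ref{thm:drsn} and \ref{thm:hopf}. Proposition \ref{prop:sharp} shows that Theorem \ref{thm:main} cannot be extended as it stands to the excluded saddle-nodes and double Hopf points.
\end{rem}

\subsection{Outline of the paper}

Section 2 defines the set $\mathcal S_\eps$ and the norms. In section 3 we solve the homological equation with a gain of one derivative. Section 4 contains the proof of Theorem \ref{thm:main}. In section 5 we deduce Theorems \ref{thm:drsn} and \ref{thm:hopf} and discuss their hypotheses.

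\section{Background: rays, cones and weights}

We fix an admissible $\hat P$ and put $M_0=\{m_1,\dots,m_p\}$. The letters $c,C$ denote positive constants which depend only on the leading data and on choices made from them. In particular they do not depend on $N$ or $\eps$. Constants $C_P$, and the meaning of ``$\eps$ small'', may also depend on $P$.

\subsection{Rays}

For $k\in\Z^n$, put
\[
\mu(k)=\min_j\big(\ps{\omega_j,k}+j/p\big).
\]
The minimum is attained at $j=J(k)$. Since the $\ps{\omega_j,k}$ are integers, the other terms exceed it by at least $1/p$.

\begin{lem}\label{lem:rays}
Let $j=J(k)$ and $m\in M$. If $m$ is a multiple of $m_j$, then $J(k+m)=j$ and $\mu(k+m)=\mu(k)$. Otherwise $\mu(k+m)\ge\mu(k)+1/p$.
\end{lem}

\begin{proof}
By (A1), $\ps{\omega_l,m}\ge0$ for all $l$. Moreover $\ps{\omega_j,m}$ is $0$ in the first case and at least $1$ in the second.
\end{proof}

Hence $(k,i)\mapsto(k+m_{J(k)},i)$ is an injective self-map of $\mathcal I_N$ which increases $|k|$. Its maximal orbits are the rays.

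\subsection{Cones}

For $\gamma>0$, consider the closed convex cones
\[
\Gamma_j=\big\{k\in\R^n:\ k_i\ge-\gamma|k|\ \ \forall i,\quad |\ps{\lambda,k}|\le\gamma|k|,\quad\ps{\omega_j,k}\le\ps{\omega_l,k}\ \ \forall l\big\}.
\]
The cone $\Gamma_j$ contains $m_j$ and is spanned by its compact slice $\{|k|=1\}$. By (A2) and compactness, we can fix $\gamma$ so small that $\ps{A_{m_j},\cdot}$ has no zero on $\Gamma_j\setminus\{0\}$. We always take $N\ge1/\gamma$. Then a point $(k,i)\in\mathcal I_N$ satisfies $k\in\Gamma_{J(k)}$ if and only if $|\ps{\lambda,k}|\le\gamma|k|$.

We write $\partial_m$ for the derivative in the direction $m$.

\begin{lem}\label{lem:g}
There is $T>0$ such that, for each $j$ and $m=m_j$, the function
\[
g_m(k)=|\ps{A_m,k}|\,\exp\big(T\ps{m,k}/\|k\|\big)
\]
satisfies $\partial_m\log g_m\ge c/|k|$ on $\Gamma_j\setminus\{0\}$.
\end{lem}

\begin{proof}
We have
\[
\partial_m\log g_m=\Re\frac{\ps{A_m,m}}{\ps{A_m,k}}+T\,\frac{\|m\|^2\|k\|^2-\ps{m,k}^2}{\|k\|^3}.
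\]
On the slice $\{|k|=1\}$ the last fraction is non-negative. It vanishes only at $m/|m|$, where the first term is positive. So the sum is positive on the slice for large $T$, and it is homogeneous of degree $-1$.
\end{proof}

We keep this formula near the cones $\Gamma_j$ with $m_j=m$, and extend $g_m$ to a smooth positive function on $\R^n\setminus\{0\}$, homogeneous of degree one. We fix $c_0>0$ such that $\partial_{m_j}g_{m_j}\ge4c_0$ on $\Gamma_j\setminus\{0\}$ for all $j$.

\subsection{Weights and norms}

Choose $w\in[1,2]^n$ such that the numbers $d_m=\ps{w,m}$, $m\in M_0$, are pairwise distinct. Note that $\ps{w,m}\ge0$ for all $m\in M$. Put $d=\max d_m$ and $Q=2pd$. For $\eps>0$ small and $m\in M_0$, put
\begin{gather*}
L=\log(1/\eps),\qquad K=\sqrt L,\qquad\theta=\eps^{d+1},\\
\delta_m=\eps^{d_m},\qquad\kappa_m=c_0K\delta_m,\qquad\eta_m=\delta_me^{-\kappa_m}.
\end{gather*}

\begin{defn}\label{def:S}
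On each ray, of direction $m$, we select the first point $(k,i)$ such that
\begin{equation}\label{eq:threshold}
|\ps{\lambda,k}|\le\eta_m\,g_m(k).
\end{equation}
The set of selected points is $\mathcal S_\eps$.
\end{defn}

Along a ray $\ps{\lambda,k}$ is constant and $g_m\to\infty$, so this point exists. For $\eps$ small, \eqref{eq:threshold} implies $k\in\Gamma_{J(k)}$. By Lemma \ref{lem:g}, the inequality then holds at all later points of the ray.

The weights are chosen to have a corner exactly where \eqref{eq:threshold} is an equality. For $0\le t\le3\theta$, put
\begin{align*}
\psi_m(k)&=K\max\big(|\ps{\lambda,k}|-\eta_mg_m(k),\,0\big),\qquad\varphi(k)=T\|k\|+\sum_{m\in M_0}\psi_m(k),\\
V_t(k)&=\exp\Big(-L\ps{w,k}-LQ\min_j\ps{\omega_j,k}+\varphi(k)+t|k|\Big).
\end{align*}
We write $V_{\eps,t}$ when $\eps$ varies. Let $b=3+Q\max_{i,j}\ps{\omega_j,e_i}$.

\begin{lem}\label{lem:V}
For $\eps$ small, the following hold.
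\begin{enumerate}
\item $V_t(k+k')\le V_t(k)V_t(k')$ on $\Z^n$. Moreover $V_t(e_i)\le\eps^{1/2}$ and $V_t(-e_i)\le\eps^{-b}$.
\item For $\alpha\in\N^n$, $\nu\in\{0,2\}$ and small $\eps\le\eps'$,
\[
(\eps/\eps')^{b|\alpha|}\le\frac{V_{\eps,\nu\theta(\eps)}(\alpha)}{V_{\eps',\nu\theta(\eps')}(\alpha)}\le(\eps/\eps')^{|\alpha|/2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The function $\varphi$ is the maximum, over the subsets $M'\subset M_0$, of
\[
\Big(T\|k\|-K\sum_{m\in M'}\eta_mg_m(k)\Big)+K\,\#M'\,|\ps{\lambda,k}| .
\]
The Hessian of the bracket annihilates the radial direction. It is positive definite on $k^\perp$, because $K\eta_m\to0$. Hence $\varphi$ is convex. So $\log V_t$ is convex and positively homogeneous, and therefore subadditive. The bounds at $\pm e_i$ follow from $\varphi(\pm e_i)=O(K)=o(L)$.

For (2), note that $\log V_{\eps,\nu\theta}(\alpha)$ is locally Lipschitz in $L$. Its first two terms contribute a derivative between $-(b-1)|\alpha|$ and $-|\alpha|$. The other terms contribute $o(1)|\alpha|$, since the derivatives of $K$, $K\eta_m$ and $\theta$ tend to $0$.
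\end{proof}

For a power series $f=\sum f_\alpha z^\alpha$, we put
\[
\|f\|_t=\sum|f_\alpha|\,V_t(\alpha),\qquad\|f\|'_t=\sum|\alpha|\,|f_\alpha|\,V_t(\alpha).
\]
For a vector field we add the norms of its components along the $\partial/\partial z_i$. By Lemma \ref{lem:V}, $\|\cdot\|_t$ is a Banach algebra norm, and
\begin{equation}\label{eq:basic}
\eps^{b|\alpha|}\le V_t(\alpha)\le\eps^{|\alpha|/2},\qquad\|\partial f/\partial z_i\|_t\le\eps^{-b}\|f\|'_t .
\end{equation}
In particular, a series of finite norm is convergent.

\section{Resolution of the homological equation}

Let $\mathcal R_\eps$ be the space of vector fields supported in $\mathcal S_\eps\cup(\mathcal I\setminus\mathcal I_N)$. Put $q=2d+Q+b+1$ and $[P,\xi]=\mathrm D\xi\cdot P-\mathrm DP\cdot\xi$. This section is devoted to the following division theorem.

\begin{prop}\label{prop:div}
There is $N_0$, depending only on the leading data, such that the following holds for $N\ge N_0$, $\eps$ small and $0\le t\le3\theta$. Every vector field $F$ with $\|F\|_t<\infty$ has a unique decomposition
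\[
F=[P,\xi]+S,\qquad\xi\in\X_N,\quad S\in\mathcal R_\eps,\quad\|\xi\|'_t+\|S\|_t<\infty .
\]
It satisfies $\|\xi\|'_t+\|S\|_t\le\eps^{-q}\|F\|_t$.
\end{prop}

In the proof we use a slightly different weight. Let $W$ be defined like $V_t$, with $\mu(k)$ in place of $\min_j\ps{\omega_j,k}$. For $F=\sum F_{k,i}z^kD_i$ supported in $\mathcal I_N$, put
\[
\wn F=\sum|F_{k,i}|\,W(k),\qquad\wn F'=\sum|k|\,|F_{k,i}|\,W(k).
\]
Since $\eps^QV_t\le W\le V_t$, Lemma \ref{lem:V} gives
\begin{equation}\label{eq:compare}
\eps^Q\|F\|_t\le\wn F\le\eps^{-b}\|F\|_t,\qquad\tfrac12\eps^Q\|F\|'_t\le\wn F'\le\eps^{-b}\|F\|'_t .
\end{equation}

\subsection{Estimates along a ray}

Fix a ray $(k_s,i)$, with $k_s=k_0+sm$, $j=J(k_0)$ and $m=m_j$. We drop the index $m$ from $A_m,g_m,\delta_m,\kappa_m,\eta_m$. Put $\ell=\ps{\lambda,k_0}$, and let $s_*$ be the index of the point of $\mathcal S_\eps$ on the ray.

The two competing terms of \eqref{eq:symbol} have sizes
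\[
u_s=|\ell|\,W(k_s),\qquad v_s=|\ps{A,k_s}|\,W(k_{s+1}).
\]
We shall divide by the first when $s<s_*$ and by the second when $s\ge s_*$. Accordingly, we put
\[
(\pi_s,\rho_s)=\begin{cases}(u_s,\ v_s/u_s)&\text{if }s<s_*,\\ (v_s,\ u_s/v_s)&\text{if }s\ge s_*,\end{cases}
\qquad\qquad\beta_s=\log\frac{\eta\,g(k_s)}{|\ell|}.
\]
Thus $\beta_s<0$ exactly when $s<s_*$. If $\ell=0$, then $s_*=0$, $\rho_s=0$ and $\beta_s=+\infty$.

\begin{lem}\label{lem:ray}
For $N$ larger than a constant and $\eps$ small, the following hold on every ray.
\begin{enumerate}
\item $\pi_s\ge c\,\delta\,|k_s|\,W(k_s)$.
\item For $0<\varrho\le1$, the sum of $1/|k_s|$ over the indices with $|\beta_s|<\varrho$ is at most $C\varrho+1/N$.
\item $\rho_s\le\exp\big(-\frac12\min(1,|\beta_s|+\kappa)\big)$, except for at most $C$ values of $s$. For these values, $\rho_s\le C$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\Delta f=f(k_{s+1})-f(k_s)$. As $\ps{\lambda,m}=0$ and the $g_{m'}$ are Lipschitz, we have
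\begin{equation}\label{eq:dpsi}
|\Delta\psi_{m'}|\le CK\eta_{m'}\qquad(m'\in M_0).
\end{equation}
By Lemma \ref{lem:rays}, $W(k_{s+1})/W(k_s)=\delta\exp(\Delta\varphi+t|m|)$, and this lies between $c\delta$ and $C\delta$.

If $s<s_*$, then $|\ell|>\eta g(k_s)\ge c\delta|k_s|$. If $s\ge s_*$, then $k_s\in\Gamma_j$, so $|\ps{A,k_s}|\ge c|k_s|$. This proves (1). From now on we may assume $\ell\ne0$.

If $k_s\notin\Gamma_j$, then $|\ell|>\gamma|k_s|$. Hence $\beta_s\le-1$ and $\rho_s\le C\delta$, so (3) holds for this index. Once the ray has entered $\Gamma_j$ it stays there, and Lemma \ref{lem:g} gives
\begin{equation}\label{eq:incr}
\beta_{s+1}-\beta_s\ge c/|k_s| .
\end{equation}
The indices with $|\beta_s|<\varrho$ are therefore consecutive. Summing \eqref{eq:incr} over all of them but the last proves (2).

It remains to prove (3) when $k_s\in\Gamma_j$. We have $\Delta\|\cdot\|=\ps{m,k_s}/\|k_s\|+O(1/|k_s|)$ and $\delta=\eta e^\kappa$. By the definition of $g$, it follows that
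\begin{equation}\label{eq:ratio}
\log\frac{v_s}{u_s}=\beta_s+\kappa+\sum_{m'\in M_0}\Delta\psi_{m'}+t|m|+O\Big(\frac1{|k_s|}\Big).
\end{equation}
For $N$ large and $\eps$ small, the right-hand side differs from $\beta_s$ by at most $1/2$. So $\rho_s\le e^{1/2}$ in all cases, and (3) holds if $|\beta_s|\ge1$.

Suppose that $|\beta_s|<1$, so that $|\ell|$ is comparable to $\eta|k_s|$. We examine the terms of \eqref{eq:ratio}.
\begin{itemize}
\item If $d_{m'}<d_m$, then $\eta_{m'}/\eta\to\infty$. So $\psi_{m'}$ vanishes at $k_s$ and $k_{s+1}$.
\item If $d_{m'}>d_m$, then $\Delta\psi_{m'}=o(\kappa)$ by \eqref{eq:dpsi}. Also $t|m|=o(\kappa)$.
\item If $s\ge s_*$, then $\Delta\psi_m=0$. If $s+1<s_*$, then $\Delta\psi_m=-K\eta\,\Delta g\le-4c_0K\eta\le-2\kappa$.
\end{itemize}
Consequently, for $s\ne s_*-1$,
\[
\log\rho_s\le-|\beta_s|-\kappa/2+C/|k_s| .
\]
For indices $s'$ between $s$ and $s_*$, the numbers $|k_{s'}|$ are all comparable to $|k_s|$. So \eqref{eq:incr} gives $|\beta_s|\ge c(|s-s_*|-1)/|k_s|$. The term $C/|k_s|$ is thus at most $|\beta_s|/2$ as soon as $|s-s_*|$ exceeds a constant. This proves (3).
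\end{proof}

\subsection{The model operator}

For $(k,i)\in\mathcal I_N$ and $m=m_{J(k)}$, define
\[
\mathcal L(z^kD_i)=\ps{\lambda,k}\,z^kD_i+\ps{A_m,k}\,z^{k+m}D_i .
\]
This operator preserves the span of each ray. We keep the notations of the previous subsection and put $E_s=z^{k_s}D_i$.

\begin{lem}\label{lem:model}
For each $s_0$, there are a unique finite sum $\xi=\sum\xi_sE_s$ and a unique $S\in\C E_{s_*}$ such that $E_{s_0}=\mathcal L\xi+S$. They satisfy
\[
\wn S\le C\,\wn{E_{s_0}},\qquad\sum_s|\xi_s|\pi_s\le\frac C\kappa\,\wn{E_{s_0}},\qquad\sum_s\frac{|\xi_s|\pi_s}{|k_s|}\le\frac C{\sqrt N}\,\wn{E_{s_0}} .
\]
\end{lem}

\begin{proof}
Let $\xi\neq0$ be a finite sum. If its largest index $s$ is at least $s_*$, then $E_{s+1}$ occurs in $\mathcal L\xi$. Otherwise $E_s$ occurs in $\mathcal L\xi$ for its smallest index $s$, which is less than $s_*$. In both cases $\mathcal L\xi\notin\C E_{s_*}$. This gives uniqueness.

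If $s_0=s_*$, take $\xi=0$. If $s_0<s_*$, eliminate $E_{s_0},\dots,E_{s_*-1}$ in turn, using the first term of $\mathcal L$. If $s_0>s_*$, eliminate $E_{s_0},\dots,E_{s_*+1}$ in turn, using the second term. The numbers $f_s=|\xi_s|\pi_s/\wn{E_{s_0}}$ are then, respectively,
\[
f_s=\rho_{s_0}\cdots\rho_{s-1}\quad(s_0\le s<s_*),\qquad f_s=\rho_{s_0-1}\cdots\rho_{s+1}\quad(s_*\le s<s_0).
\]
The ratio $\wn S/\wn{E_{s_0}}$ is the product of all the $\rho_s$ in the relevant range.

In the order of elimination, the term following $f_s$ is $\rho_sf_s$. By Lemma \ref{lem:ray}(3), all these products are at most $C$. For the same reason, if $0<\varrho\le1$, the sum of the $f_s$ over the indices with $|\beta_s|+\kappa\ge\varrho$ is dominated by a geometric series of ratio $e^{-\varrho/2}$. This sum is thus at most $C/\varrho$. Taking $\varrho=\kappa$ gives the second estimate. Using also Lemma \ref{lem:ray}(2), we get
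\[
\sum_s\frac{f_s}{|k_s|}\le\frac C{\varrho N}+C\Big(\varrho+\frac1N\Big).
\]
The choice $\varrho=N^{-1/2}$ gives the third estimate.
\end{proof}

\subsection{Proof of Proposition \ref{prop:div}}

\begin{proof}
Since $[P,\X_N]\subset\X_N$, the terms of $F$ of degree at most $N$ must go into $S$. So we may assume $F\in\X_N$.

Lemma \ref{lem:model} defines a linear map $H\mapsto(\mathcal GH,\Pi H)$ on finite sums, inverse to $(\xi,S)\mapsto\mathcal L\xi+S$. By this lemma and Lemma \ref{lem:ray}(1),
\[
\wn{\mathcal GH}'\le C\eps^{-2d}\,\wn H,\qquad\wn{\Pi H}\le C\,\wn H .
\]
Also $\wn{\mathcal L\xi}\le C\wn\xi'$. The two maps therefore extend to mutually inverse isomorphisms between the completed spaces.

Put $\mathcal E\xi=[P,\xi]-\mathcal L\xi$. We take $N>d$, so that $P$ contains the terms with exponents in $M_0$. We have
\[
[z^{m'}D_{A_{m'}},z^kD_i]=z^{k+m'}\big(\ps{A_{m'},k}D_i-\ps{m',e_i}D_{A_{m'}}\big).
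\]
Let $m=m_{J(k)}$. For $m'=m$, the first term belongs to $\mathcal L$, and the second has norm at most $C\delta_mW(k)$.

Let $m'\ne m$ be another exponent of $P$. Since it is resonant, $|\varphi(k+m')-\varphi(k)|\le C_P$. If $m'$ is a multiple of $m$, then $\ps{w,m'}\ge2d_m$ by (A1). If it is not, Lemma \ref{lem:rays} provides a factor $\eps^{Q/p}=\eps^{2d}$. In both cases $W(k+m')\le C_P\delta_m^2W(k)$.

With Lemma \ref{lem:ray}(1), we obtain on each ray
\[
\wn{\mathcal EE_s}\le\big(C\delta+C_P\delta^2|k_s|\big)W(k_s)\le\Big(\frac C{|k_s|}+C_P\delta\Big)\pi_s .
\]
Since $\kappa=c_0K\delta$, Lemma \ref{lem:model} now gives
\[
\wn{\mathcal{EG}H}\le\Big(\frac C{\sqrt N}+\frac{C_P}K\Big)\wn H .
\]
Choose $N_0$ so that the first term in the bracket is at most $1/4$. Then choose $\eps$ so small that the second is at most $1/4$.

With $H=\mathcal L\xi+S$, the equation $F=[P,\xi]+S$ becomes $F=H+\mathcal{EG}H$. It has a unique solution, and $\wn H\le2\wn F$. We conclude by \eqref{eq:compare}.
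\end{proof}

\section{Analytic normalization}

Put $r=q+b+d+2$ and $\sigma=r+q+1$. These numbers do not depend on $N$, so we can now fix
\[
N\ge\max\big(N_0,\ 2(\sigma+q)\big).
\]
The ball of normal forms is
\begin{equation}\label{eq:ball}
\mathcal N_\eps=\big\{R\text{ supported in }\mathcal S_\eps:\ \|R\|_{2\theta}\le\eps^\sigma\big\}.
\end{equation}
All three parts of Theorem \ref{thm:main} will follow from the next statement.

\begin{prop}\label{prop:fix}
Let $\eps$ be small and $0\le t\le2\theta$. Assume $\|F\|_{t+\theta}\le\eps^\sigma$ and $\|\tilde F\|_t\le\eps^\sigma$. Then the equation
\begin{equation}\label{eq:conj}
(\Id+\xi)^*(P+F)=P+\tilde F+S,\qquad\xi\in\X_N,\quad S\in\mathcal R_\eps,
\end{equation}
has exactly one solution in the ball $\|\xi\|'_t+\|S\|_t\le\eps^r$. This solution is holomorphic in $(F,\tilde F)$ and satisfies
\[
\|\xi\|'_t+\|S\|_t\le2\eps^{-q}\|F-\tilde F\|_t\le4\eps^{r+1}.
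\]
\end{prop}

\subsection{Proof of Proposition \ref{prop:fix}}

\begin{proof}
Equation \eqref{eq:conj} can be written $[P,\xi]+S=\mathcal T(\xi,S)$, where
\[
\mathcal T(\xi,S)=F\circ(\Id+\xi)-\tilde F+\big(P\circ(\Id+\xi)-P-\mathrm DP\cdot\xi\big)-\mathrm D\xi\cdot(\tilde F+S).
\]
On the ball we have $\|\xi\|_t\le\eps^b\theta/2$. Expand $(z+\xi)^\alpha$ and use $V_t(\alpha-\alpha')\le\eps^{-b|\alpha'|}V_t(\alpha)$. This gives $\|(z+\xi)^\alpha\|_t\le(1+\theta/2)^{|\alpha|}V_t(\alpha)$. Together with \eqref{eq:basic}, we get
\[
\|f\circ(\Id+\xi)\|_t\le\|f\|_{t+\theta/2},\qquad\|\partial f/\partial z_i\|_{t+\theta/2}\le2\eps^{-b}\theta^{-1}\|f\|_{t+\theta}.
\]
So the first term of $\mathcal T$ is Lipschitz with constant $2\eps^{\sigma-b-d-1}$. The bracket is a polynomial in $(z,\xi)$ of order at least two in $\xi$, so it has Lipschitz constant $C_P\eps^r$. By \eqref{eq:basic}, the last term has Lipschitz constant $3\eps^{r-b}$.

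Compose $\mathcal T$ with the division of Proposition \ref{prop:div}. For $\eps$ small, the resulting map is $\frac12$-Lipschitz on the ball. Its value at $0$ has norm at most $\eps^{-q}\|F-\tilde F\|_t\le2\eps^{r+1}$. It is therefore a contraction of the ball, and its fixed point satisfies the stated bound. By the uniqueness of the division, the fixed points are exactly the solutions of \eqref{eq:conj} in the ball. The iterates of $0$ are holomorphic in $(F,\tilde F)$ and converge uniformly.
\end{proof}

\subsection{Existence and versality: proof of Theorem \ref{thm:main}, items (1) and (3)}

\begin{proof}
Let $X=P+F$ with $F\in\X_N$. By \eqref{eq:basic}, $\|F\|_{3\theta}=O(\eps^{(N+1)/2})$. This is less than $\frac12\eps^{\sigma+q}$ for all small $\eps$. Apply Proposition \ref{prop:fix} with $\tilde F=0$ and $t=2\theta$. We obtain $\Phi=\Id+\xi$ and $S$ such that $\Phi^*X=P+S$ and $\|S\|_{2\theta}\le\eps^\sigma$. As $\Phi$ does not change the $N$-jet of $X$, the field $S$ is supported in $\mathcal S_\eps$. This proves (1).

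For (3), fix such an $\eps$ for $X_0$, so small that the $X_\tau$ are defined on the polydisc of radius $2\eps^{1/2}$. Then $\tau\mapsto X_\tau-P$ is holomorphic for the norm $\|\cdot\|_{3\theta}$, and this norm stays below $\eps^\sigma$ for $\tau$ near $0$. Apply Proposition \ref{prop:fix} again, and let $B_\tau$ be the $N$-jet of the resulting field $S_\tau$.
\end{proof}

\subsection{Uniqueness: proof of Theorem \ref{thm:main}, item (2)}

The difficulty is that $\Phi$ is only a germ. We show that it extends, with small norm, up to the scale of the normal forms.

\begin{proof}
Let $R,R'\in\mathcal N_{\eps_1}$ and $\Phi=\Id+\xi\in\Diff_N$ satisfy $\Phi^*(P+R)=P+R'$. By Lemma \ref{lem:V}(2) and $N\ge2\sigma$, we have
\[
\|R\|_{\eps,2\theta(\eps)}\le\eps^\sigma,\qquad\|R'\|_{\eps,2\theta(\eps)}\le\eps^\sigma\qquad\text{for all }\eps\le\eps_1 .
\]
Hence Proposition \ref{prop:fix} applies to $(F,\tilde F)=(R,R')$ at every scale $\eps\le\eps_1$, with $t=0$ and with $t=\theta$. At every such scale, $(\xi,0)$ solves \eqref{eq:conj}.

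Let $I$ be the set of $\eps\in\,]0,\eps_1]$ such that $\|\xi\|'_{\eps,0}\le\eps^r$. By \eqref{eq:basic}, it contains all sufficiently small $\eps$. By Lemma \ref{lem:V}(2) and monotone convergence, it is stable under increasing limits.

Let $\eps\in I$. The solution given by Proposition \ref{prop:fix} for $t=\theta$ also lies in the ball for $t=0$. It must therefore equal $(\xi,0)$, and so
\begin{equation}\label{eq:gain}
\|\xi\|'_{\eps,\theta}\le4\eps^{r+1}.
\end{equation}
For $\eps'$ slightly larger than $\eps$, Lemma \ref{lem:V}(2) gives $V_{\eps',0}\le V_{\eps,\theta}$ on $\N^n$. Thus $\eps'\in I$, provided $\eps'\le\eps_1$. It follows that $I=\,]0,\eps_1]$, and \eqref{eq:gain} holds at $\eps_1$.

Finally, consider \eqref{eq:conj} at the scale $\eps_1$, with $(F,\tilde F)=(R,0)$ and $t=0$. Both $(0,R)$ and $(\xi,R')$ are solutions in the ball. Hence $\xi=0$ and $R=R'$.
\end{proof}

\section{Applications}

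\subsection{Doubly-resonant saddle-nodes: proof of Theorem \ref{thm:drsn}}

\begin{proof}
In the coordinates $(x,y_1,y_2)$, the elements of $M$ and the vectors $k$ of (A2) have the form $(j,l,l)$ with $j,l\ge0$. Put $m_1=(1,0,0)$ and $m_2=(0,1,1)$. Then
\[
\ps{A_{m_1},k}=j+al,\qquad\ps{A_{m_2},k}=(c_1+c_2)\,l .
\]
If $a\notin\R_{\le0}$, take $p=1$ and $\omega_1=(0,1,1)$. There is then one ray for each field $y^\alpha\partial/\partial y_i$, which gives the stated shape.

If $a\le0$ and $c_1+c_2\ne0$, take $p=2$, $\omega_1=(0,\nu,\nu)$ and $\omega_2=(1,0,0)$, where $\nu$ is an integer with $2\nu>|a|$. Where $2\nu l\le j$, we have $j+al>0$. Where $j\le2\nu l$, we have $l>0$. This proves (A2), and (A1) is clear in both cases.

A polynomial change of coordinates preserving $x$ brings $Y$ to $P+F$, where $F\in\X_N$ has no component along $\partial/\partial x$. This property is preserved by $\mathcal L$, $\mathcal G$, $\Pi$, $[P,\cdot]$ and $\mathcal T$. It is therefore shared by the fixed point $(\xi,S)$.
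\end{proof}

\subsection{Multiple Hopf singularities: proof of Theorem \ref{thm:hopf}}

\begin{proof}
We complexify, treating $z_l$ and $\bar z_l$ as independent variables. Let $m_j$ be the exponent of $z_j\bar z_j$. By rational independence, $M\subset\sum\N m_j$. For $k\in\R^{2h}_{\ge0}$, let $\chi_l$ be the sum of the entries of $k$ corresponding to $z_l$ and $\bar z_l$. Then $\Re\ps{A_{m_j},k}=\sum_lp_{lj}\chi_l$.

The vector $\zeta=\sum_{s\ge0}B^s(1,\dots,1)$ has positive entries and satisfies $(B\zeta)_j<\zeta_j$ for all $j$. After perturbing and rescaling it, we may assume that the $1/\zeta_l$ are integers. Define $\omega_j$ by
\[
\ps{\omega_j,k}=\sum_{l\ne j}\chi_l/\zeta_l .
\]
Condition (A1) holds. If $k\neq0$ and $\ps{\omega_j,k}$ is minimal, then $\chi_j/\zeta_j$ is maximal and positive. Hence
\[
\frac{\Re\ps{A_{m_j},k}}{p_{jj}}\ \ge\ \chi_j-\sum_lB_{jl}\chi_l\ \ge\ \frac{\chi_j}{\zeta_j}\big(\zeta_j-(B\zeta)_j\big)>0 ,
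\]
which proves (A2).

We can choose $w$ and the extensions of the $g_m$ invariant under the simultaneous exchange of all $z_l$ with $\bar z_l$. Then $\mathcal N_\eps$ is invariant under the real structure, and uniqueness forces $\Phi$ and $R$ to be real. For $h=2$, the spectral radius of $B$ is $\sqrt{B_{12}B_{21}}$, which gives \eqref{eq:excl}.
\end{proof}

\subsection{The excluded cases}

\begin{prop}\label{prop:sharp}
For every rational $a\le0$, there is a doubly-resonant saddle-node with residue $a$ and $c_1+c_2=0$ for which Theorem \ref{thm:main}(2) fails for all large $N$. The same holds for double Hopf singularities, for every rational pair $(\vartheta_1,\vartheta_2)$ satisfying \eqref{eq:excl}.
\end{prop}

\begin{proof}
Suppose that $P$ has a non-constant holomorphic first integral $f$ with $f(0)=0$. Then the time-one map of $f^NP$ is a non-trivial element of $\Diff_N$ which preserves $P$. So it suffices to exhibit polynomial normal forms with such an integral.

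For the saddle-node, take $c_1=c_2=0$ and no further terms. If $a=-j/l$, then $x^j(y_1y_2)^l$ is a first integral.

For the double Hopf point, take the cubic normal form. The functions $U_j=2p_{jj}z_j\bar z_j$ satisfy $\dot U_1=U_1(U_1+\vartheta_2U_2)$ and $\dot U_2=U_2(\vartheta_1U_1+U_2)$. The function $U_3=(1-\vartheta_1)U_1-(1-\vartheta_2)U_2$ satisfies $\dot U_3=U_3(U_1+U_2)$. Hence
\[
U_1^{\,1-\vartheta_1}\,U_2^{\,1-\vartheta_2}\,U_3^{\,\vartheta_1\vartheta_2-1}
\]
is constant along the flow. Its exponents are non-negative rational numbers, so a suitable power is a polynomial.
\end{proof}

\end{document}
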